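# First-price auctions with arbitrary independent values: uniqueness and polynomial-time computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the first-price auction has a unique equilibrium without overbidding, up to bids that never win, for any number of bidders and arbitrary independent value distributions on $[0,\infty)$. The distributions may have atoms, gaps, singular parts and unbounded support, and the bidders may be risk averse. For risk-neutral bidders with finite supports, we compute this equilibrium to accuracy $\varepsilon$ in time polynomial in the input length and $\log(1/\varepsilon)$.

## 1. Introduction

### Model

There are $n\ge2$ bidders. Their private values $v_i\ge0$ are independent, with distribution functions $G_i$. They submit bids $b_i\in[0,\infty)$, and a unique highest bidder wins and pays her bid. A winner's payoff is $u(\text{value}-\text{price})$ and a loser's is $0$.

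The function $u$ is continuous and strictly increasing, with $u(0)=0$. On $(0,\infty)$ it is $C^2$ with $u'>0$, and the absolute risk aversion $A=-u''/u'$ is nonnegative and nonincreasing. The main case is risk neutrality, $u(z)=z$.

A *tie rule* gives the item to at most one of the tied highest bidders, at a price no lower than her bid. It may use randomness, values or extra messages. The *highest-value rule*, used in [SWZ], selects a tied bidder of highest value and charges her bid.

An *equilibrium* is a mixed Bayesian Nash equilibrium in which $b_i\le v_i$ almost surely. Without this standard restriction, uniqueness fails [KZ]. We write $F_i$ for the distribution function of $b_i$, and put
$$H=\prod_jF_j,\qquad F_{-i}=\prod_{j\ne i}F_j,\qquad G_{-i}=\prod_{j\ne i}G_j .$$
The *lowest winning bid* is $\ell=\inf\{b:H(b)>0\}$.

### Previous results

For an arbitrary number of bidders, the strongest uniqueness theorems I know are the following.

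* Maskin and Riley [MR03] treat smooth distributions with bounded supports and positive mass at the lower endpoint. For $n>2$ they also require a common upper endpoint and common preferences with nonincreasing absolute risk aversion. For $n=2$ they allow more general preferences than we do.
* Lebrun [L06] treats risk-neutral bidders with positive densities on intervals. He replaces the mass condition by strict log-concavity of the $G_i$ at the highest lower endpoint.
* Chawla and Hartline [CH] treat identically distributed values.
* Shen, Wang and Zuo [SWZ] treat risk-neutral bidders with finite supports. They note that the continuous case without assumptions is open.

On the computational side, [SWZ] give a backward-shooting algorithm. Their analysis counts the exact solution of a nonlinear equation as one operation and bounds the error only in the top bid. It gives no bit complexity and no error bound for the strategies. Jin and Lu [JL] later remarked that no efficient algorithm for approximate equilibria was known.

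Filos-Ratsikas, Giannakopoulos, Hollender and Kokkalis [FGHK] recently gave efficient algorithms for i.i.d. continuous values, with discrete or continuous bids. For asymmetric values and a finite bid set, Chen and Peng [CP] give a PTAS under uniform tie-breaking.

### New results

Let $a=\max_i\min\operatorname{supp}G_i$, and label the bidders so that bidder 1 attains this maximum. Put
$$R(t)=u(a-t)\,G_{-1}(t).$$

**Theorem 1.** *Let $G_1,\dots,G_n$ be arbitrary distributions on $[0,\infty)$.*

*(a) An equilibrium exists under the highest-value rule.*

*(b) In every equilibrium under every tie rule, $\ell$ is the largest maximizer of $R$ on $[0,a]$. For each $i$, the law of $(v_i,\max\{b_i,\ell\})$ is the same in all these equilibria.*

Types above $\ell$ bid at least $\ell$, so their strategies are unique up to null sets. The law of the highest bid and the interim payoffs are unique as well. Bids below $\ell$ never win and need not be unique [SWZ, JL].

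The main contribution is (b). Results like (a) are well known in various forms [L96, MR00, JSSZ], and we include a short proof by the usual discretization method.

**Theorem 2.** *Let $u(z)=z$. Suppose the $G_i$ have finite supports in $[0,1]$, with rational values and probabilities of total bit length $L$. Then $\ell$ is computable exactly in polynomial time. Given a rational $b\ge\ell$ and $\varepsilon>0$, the equilibrium probabilities $F_i(b)$ and $\Pr(b_i\le b\mid v_i=v)$ are computable to within $\varepsilon$. The algorithm is deterministic, and its number of bit operations is polynomial in $L$, the length of $b$, and $\log(1/\varepsilon)$.*

The number of bidders is part of the input, and the output is close to the exact equilibrium. Corollary 3 deduces a fully polynomial approximation scheme for arbitrary distributions on $[0,1]$. These results concern continuous bids. They do not settle the complexity for a prescribed finite bid set, which is listed as open in [CCCPS].

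### Ideas

Sliding one equilibrium against another is Lebrun's idea [L06]. For $n\ge3$, sliding need not preserve a bidder-by-bidder ordering of the bid distributions. Our key observation is that it does preserve an ordering of the winning probabilities $F_{-i}$ (Lemma 5). An indefinite quadratic form then replaces the uniqueness theorem for differential equations. For the algorithm, we cap the singular shooting equation without changing the equilibrium, and we bound the sensitivity of the capped flow.

## 2. Equilibrium conditions and existence

Put $\pi_i(v,t)=u(v-t)F_{-i}(t)$ and $U_i(v)=\sup_{t\ge0}\pi_i(v,t)\ge0$. Call $t$ *optimal* for type $v$ if it attains this supremum. Every equilibrium satisfies two conditions.

* **(E1)** Almost surely, $b_i\le v_i$ and $b_i$ is optimal for $v_i$.
* **(E2)** Almost surely, at most one highest bidder has $v_i>b_i$.

Indeed, type $v$ can approach the payoff $\pi_i(v,t)$ by bidding slightly above $t$, away from the rivals' atoms. A bid $b\le v$ earns at most $\pi_i(v,b)$. This gives (E1). It also shows that a bidder with $v_i>b_i$ almost surely wins whenever her bid is weakly highest, which gives (E2).

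Conversely, suppose (E1) and (E2) hold. Under the highest-value rule, bidder $i$ then earns $\pi_i(v_i,b_i)=U_i(v_i)$, and no deviation earns more. So the profile is an equilibrium.

**Proof of Theorem 1(a).** Round values down to the grid $\{0,1/k,2/k,\dots,k\}$. Allow each type the grid bids not exceeding her rounded value, and break ties uniformly. This finite game has a mixed Nash equilibrium.

The laws of the resulting pairs $(v_i^k,b_i^k)$ are tight. Pass to a weakly convergent subsequence and apply Skorokhod's representation theorem to each bidder separately. We may then assume $(v_i^k,b_i^k)\to(v_i,b_i)$ almost surely, with different bidders independent. Here $v_i\sim G_i$ and $b_i\le v_i$. Define $F_i$ and $U_i$ from this limit.

Let $q_i^k(t)$ be the probability that $i$ wins with bid $t$ in game $k$. If grid bids $t_k$ converge to $t$, then
$$F_{-i}(t-)\le\liminf q_i^k(t_k)\le\limsup q_i^k(t_k)\le F_{-i}(t).$$
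Compare $b_i^k$ with grid bids converging to an arbitrary $t<v_i$. Almost surely,
$$U_i(v_i)\le\liminf u(v_i^k-b_i^k)\,q_i^k(b_i^k)\le u(v_i-b_i)F_{-i}(b_i)\le U_i(v_i).$$
This proves (E1). It also shows that $q_i^k(b_i^k)\to F_{-i}(b_i)$ on the event $S_i=\{v_i>b_i\}$.

Let $W_i^k$ be the event that $i$ wins game $k$, and let $T_i=\{b_i=\max_jb_j\}$. Bounded convergence gives $\Pr(S_i\cap W_i^k)\to\Pr(S_i\cap T_i)$. Also $\Pr(W_i^k\setminus T_i)\to0$. Hence $\Pr((S_i\cap T_i)\setminus W_i^k)\to0$. For fixed $k$ the events $W_i^k$ are disjoint, so the events $S_i\cap T_i$ are almost surely disjoint. This is (E2). ∎

## 3. Structure of an equilibrium

Fix a profile satisfying (E1) and (E2). The lemmas of this section have known counterparts in more restricted models. The formula for $\ell$ is from [MR03], and monotone bid-to-value maps appear in [JL]. The final inequality in Lemma 3 adapts the virtual-value computation of [SWZ]. We prove everything we need.

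On $(0,\infty)$ put $\rho=u'/u$ and $\kappa=\rho+A$. Then $\rho'=-\rho\kappa$, so $\rho$ and $\kappa$ are positive and strictly decreasing. Concavity gives $\rho(z)\le1/z$, and $u(0)=0$ forces $\rho(0+)=\infty$. Set $\rho(\infty)=0$. For $s<t<v$,
$$\ln u(v-s)-\ln u(v-t)=\int_s^t\rho(v-r)\,dr .$$
Thus $u(v-t)/u(v-s)$ increases in $v$, with limit $1$. We call this *single crossing*.

Let $\Gamma_i$ be the support of the law of $(v_i,b_i)$. Since $F_i\ge G_i$, we have $\ell\le a$. We use four basic facts.

**(B1)** *If $(v,b)\in\Gamma_i$, then $b\le v$ and $b$ is optimal for $v$. Every $v\in\operatorname{supp}G_i$ occurs in such a pair.*
The first claim follows from (E1) and upper semicontinuity of $F_{-i}$. The second follows by compactness from $0\le b_i\le v_i$.

**(B2)** *If $v>\ell$, then $U_i(v)>0$. If $(v,b)\in\Gamma_i$ and $U_i(v)>0$, then $F_{-i}(b)>0$ and $\ell\le b<v$.*
For the first claim, bid in $(\ell,v)$. For the second, use (B1) and the fact that $F_i>0$ to the right of $b$.

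**(B3)** *For each $b_0>\ell$ there is $\gamma>0$ such that $v-b\ge\gamma$ whenever $(v,b)\in\Gamma_i$ and $b\ge b_0$.*
Indeed, $u(v-b)\ge U_i(v)\ge U_i(b_0)>0$.

**(B4)** *An open interval in $(\ell,\infty)$ that meets one bidder's bid support meets at least two.*
Otherwise $F_{-i}$ is a positive constant on the interval for the sole bidder $i$, and she gains by lowering her bid.

On $(\ell,\infty)$ define the nondecreasing functions
$$x_i=\ln F_i,\qquad X=\sum_jx_j,\qquad y_i=X-x_i=\ln F_{-i}.$$

**Lemma 1.** *Each $x_i$ is locally Lipschitz on $(\ell,\infty)$.*

*Proof.* Fix $b_0>\ell$, take $\gamma$ from (B3), and put $C=\rho(\gamma/2)$. If $(v,b)\in\Gamma_i$ and $b_0\le b\le t\le b+\gamma/2$, optimality gives
$$y_i(t)-y_i(b)\le\ln u(v-b)-\ln u(v-t)\le C(t-b).\tag{1}$$

Suppose $F_k$ has an atom at $t>b_0$. For each $i\ne k$, the function $y_i$ jumps at $t$. By (1), bidder $i$ does not bid in some interval $(t-\eta,t)$. By (E2) and (B3), she has no atom at $t$ either. Bidder $k$ can then profitably lower her bid, a contradiction. So $X$ is continuous.

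Now let $b_0<s<t\le s+\gamma/2$ with $X(s)<X(t)$. Let $s'$ be the last point of $[s,t]$ at which $X=X(s)$. By (B4), two bidders $i\ne j$ have bids converging to $s'$ from the right. Passing to the limit in (1),
$$X(t)-X(s)\le[y_i(t)-y_i(s')]+[y_j(t)-y_j(s')]\le2C(t-s).$$
The increments of each $x_k$ are bounded by those of $X$. ∎

**Lemma 2.** *Some bidder $i$ satisfies $F_{-i}(\ell)=G_{-i}(\ell)$. If $\ell<a$, this holds for $i=1$, and $\ell$ is optimal for type $a$ of bidder 1. In all cases, $\ell$ is the largest maximizer of $R$ on $[0,a]$.*

*Proof.* Call $j$ *exceptional* if $F_j(\ell)>G_j(\ell)$, that is, if $\Pr(b_j\le\ell<v_j)>0$. By (B2), these types bid exactly $\ell$, and $H(\ell)>0$. By (E2), at most one bidder is exceptional. If there is one and $\ell<a$, then $F_1(\ell)>0=G_1(\ell)$, so it is bidder 1. This proves the claims about $F_{-i}(\ell)$.

Choose $(a,s)\in\Gamma_1$, and note that $R\le U_1(a)$ on $[0,a]$. If $\ell=a$, then (B2) gives $U_1(a)=0$. So $R=0$ on $[0,a]$, and its largest maximizer is $a$.

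Suppose $\ell<a$. By (B2), all bids of bidder 1 are at least $\ell$, and $s<a$. By the definition of $\ell$, there are $(v^k,b^k)\in\Gamma_1$ with $b^k\to\ell$. If $s>\ell$, then eventually $b^k<s$. Type $v^k\ge a$ weakly prefers $b^k$ to $s$, so by single crossing type $a$ does too. By right continuity, $\ell$ is optimal for type $a$, as it also is when $s=\ell$. Hence $R(\ell)=U_1(a)>0$.

Finally, let $\ell<t\le a$. By (B3), there is $\eta>0$ such that every type at most $t$, of every bidder, bids at most $t-\eta$. Therefore
$$R(\ell)=U_1(a)\ge u(a-t+\eta)\,G_{-1}(t)>R(t).\qquad∎$$

**Lemma 3.** *For every $i$ and every $v>\ell$, the function $\pi_i(v,\cdot)$ is quasiconcave on $[\ell,v]$.*

*Proof.* The function is continuous on this interval. If it is not quasiconcave, there are $\ell\le s<b<t<v$ such that $b$ minimizes it on $[s,t]$ and is strictly worse than both $s$ and $t$. In particular, some bidder bids above $b$. By (B4), $F_{-j}(b)<1$ for every $j$.

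Let $J=\{j:b\in\operatorname{supp}F_j\}$. For $j\in J$, take points of $\Gamma_j$ whose bids tend to $b$. Their values are bounded. Otherwise optimality would give $F_{-j}(b)\ge F_{-j}(t')$ for all $t'$, since the utility ratios tend to $1$. So $(b+z_j,b)\in\Gamma_j$ for some finite $z_j$, and $z_j>0$ by (B3).

We have $i\notin J$. Indeed, by single crossing, types of bidder $i$ at least $v$ strictly prefer $t$ to $b$, and her types in $(b,v)$ strictly prefer $s$ to $b$.

Put $z=v-b$. For small $h$ of either sign, write $\Delta f=f(b+h)-f(b)$ and
$$\lambda_z(h)=\ln u(z)-\ln u(z-h)=\rho(z)h+\tfrac12\rho(z)\kappa(z)h^2+o(h^2).$$
For $j\notin J$, the function $x_j$ is constant near $b$. Minimality of $b$ therefore gives $\Delta X=\Delta y_i\ge\lambda_z(h)$. So $X$ is not locally constant, and (B4) gives $k:=|J|\ge2$. For $j\in J$, optimality gives $\Delta y_j\le\lambda_{z_j}(h)$. Thus
$$(k-1)\lambda_z(h)\le(k-1)\Delta X=\sum_{j\in J}\Delta y_j\le\sum_{j\in J}\lambda_{z_j}(h).\tag{2}$$
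Comparing first-order and second-order terms yields
$$\sum_{j\in J}\rho(z_j)=(k-1)\rho(z),\qquad\sum_{j\in J}\rho(z_j)\kappa(z_j)\ge(k-1)\rho(z)\kappa(z).\tag{3}$$

The two ends of (2) differ by $O(h^2)$, so each inequality used in (2) has slack $O(h^2)$. Hence $X'(b)=\rho(z)$ and $y_j'(b)=\rho(z_j)$ for $j\in J$. Since $X-y_j$ is nondecreasing, $z_j\ge z$. By the equation in (3), not all $z_j$ equal $z$. As $\kappa$ is strictly decreasing,
$$\sum_{j\in J}\rho(z_j)\kappa(z_j)<\kappa(z)\sum_{j\in J}\rho(z_j)=(k-1)\rho(z)\kappa(z).$$
This contradicts (3). ∎

Call $b>\ell$ *regular* if all $x_i$ are differentiable at $b$. Almost every $b>\ell$ is regular. For regular $b$, define $w_i(b)\in(b,\infty]$ by
$$y_i'(b)=\rho\big(w_i(b)-b\big).$$
This definition applies whether or not bidder $i$ bids near $b$. For $x\le0$, put $V_i(x)=\inf\{v:G_i(v)\ge e^x\}$. We set $G_i(\infty-)=G_i(\infty)=1$.

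**Lemma 4.**

*(a) For regular $b$, we have $G_i(w_i(b)-)\le F_i(b)\le G_i(w_i(b))$.*

*(b) For all $b\ge\ell$ and all $v$, we have $\Pr(v_i\le v,\ b_i\le b)=\min\{G_i(v),F_i(b)\}$.*

*(c) For all but countably many regular $b$ with $x_i'(b)>0$, we have $w_i(b)=V_i(x_i(b))$.*

*Proof.* Let $b$ be regular, and let $(v,s)\in\Gamma_i$ with $v>b$. The derivative of $\ln\pi_i(v,\cdot)$ at $b$ has the sign of $v-w_i(b)$. By (B1), (B2) and Lemma 3, this function is nondecreasing on $(\ell,s]$ and nonincreasing on $[s,v)$.

Hence $s\le b$ implies $v\le w_i(b)$, and $s>b$ implies $v\ge w_i(b)$. Both implications hold trivially when $v\le b$. Up to null sets, therefore,
$$\{v_i<w_i(b)\}\subseteq\{b_i\le b\}\subseteq\{v_i\le w_i(b)\}.$$
This gives (a). It also gives (b) at regular points, and right continuity extends (b) to all $b\ge\ell$.

By (a), $V_i(x_i(b))\le w_i(b)$. If this inequality is strict, then $G_i$ equals $F_i(b)$ on a nondegenerate interval. There are only countably many such levels, and $F_i$ attains each at no more than one point of positive derivative. This gives (c). ∎

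## 4. Uniqueness

Take two profiles satisfying (E1) and (E2), and mark the second by tildes. By Lemma 2 they have the same $\ell$.

Let $d\ge0$. Suppose $b$ is regular for the first profile and $b+d$ for the second. If $F_i(b)>\tilde F_i(b+d)$, then Lemma 4(a) gives $G_i(w_i(b))>G_i(\tilde w_i(b+d)-)$. So $w_i(b)\ge\tilde w_i(b+d)$, and hence $w_i(b)-b\ge\tilde w_i(b+d)-(b+d)$. Since $\rho$ decreases,
$$x_i(b)>\tilde x_i(b+d)\quad\Longrightarrow\quad y_i'(b)\le\tilde y_i'(b+d).\tag{4}$$
The same holds with the two profiles exchanged.

**Lemma 5 (sliding).** *At no $b>\ell$ are the $n$ numbers $y_i(b)-\tilde y_i(b)$ all positive or all negative.*

*Proof.* Suppose, by symmetry, that all are positive at $b_1$. For $d>0$ put
$$\delta_i(b)=x_i(b)-\tilde x_i(b+d),\qquad \mu(b)=\min_i\big[y_i(b)-\tilde y_i(b+d)\big]=\min_i\sum_{j\ne i}\delta_j(b).$$
Fix $d>0$ small enough that $\mu(b_1)>0$. The function $\mu$ is locally Lipschitz.

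An index $i$ attaining the minimum is one with the largest $\delta_i$. If $\mu(b)>0$, the other coordinates have positive sum, so $\delta_i(b)>0$. At almost every such $b$, (4) gives
$$\mu'(b)=y_i'(b)-\tilde y_i'(b+d)\le0.$$
So $\mu$ is nonincreasing on every interval on which it is positive. It follows that $\mu\ge\mu(b_1)$ throughout $(\ell,b_1]$.

Letting $b\downarrow\ell$, we obtain for every $i$
$$F_{-i}(\ell)\ge e^{\mu(b_1)}\tilde F_{-i}(\ell+d)>\tilde F_{-i}(\ell+d)\ge G_{-i}(\ell).$$
The strict inequality uses $\tilde F_{-i}(\ell+d)>0$. This contradicts Lemma 2. ∎

**Proof of Theorem 1(b).** Now put $\delta_i=x_i-\tilde x_i$, with no shift, and let
$$Q=\Big(\sum_i\delta_i\Big)^2-\sum_i\delta_i^2 .$$
By (4) with $d=0$, used in both directions,
$$Q'=2\sum_i\delta_i\,(y_i'-\tilde y_i')\le0\quad\text{almost everywhere.}$$
All distribution functions tend to $1$, so $Q(b)\to0$ as $b\to\infty$. Since $Q$ is locally Lipschitz, $Q\ge0$ on $(\ell,\infty)$.

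Suppose two coordinates of $\delta(b)$ are nonzero. Then
$$\Big|\sum_j\delta_j(b)\Big|\ge\Big(\sum_j\delta_j(b)^2\Big)^{1/2}>\max_i|\delta_i(b)| .$$
So the numbers $y_i-\tilde y_i=\sum_j\delta_j-\delta_i$ all have the same strict sign at $b$, contrary to Lemma 5. Thus at most one coordinate of $\delta$ is nonzero at each point.

Suppose $\delta_i(b_0)\ne0$. Let $b_1$ be the first zero of $\delta_i$ after $b_0$, or $\infty$ if there is none. On $I=(b_0,b_1)$ we have $x_j=\tilde x_j$ for all $j\ne i$. Consider a point $b\in I$ that is regular for both profiles and is not among the countably many exceptions in Lemma 4(c).

If $x_j'(b)=0$ for all $j\ne i$, then $w_i(b)=\tilde w_i(b)=\infty$. Lemma 4(a) then gives $F_i(b)=\tilde F_i(b)=1$, contrary to $\delta_i(b)\ne0$. So $x_j'(b)=\tilde x_j'(b)>0$ for some $j\ne i$. By Lemma 4(c), $w_j(b)=\tilde w_j(b)$, and so $y_j'(b)=\tilde y_j'(b)$. Since $y_j-\tilde y_j=\delta_i$ on $I$, we get $\delta_i'(b)=0$.

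Thus $\delta_i$ is a nonzero constant on $I$. But it tends to $0$ at $b_1$, a contradiction. Hence $F_i=\tilde F_i$ on $(\ell,\infty)$ for all $i$, and also at $\ell$ by right continuity. Lemma 4(b) now determines the law of $(v_i,\max\{b_i,\ell\})$. ∎

**Remark.** Uniqueness also holds with a reserve price $r$. Replace values by $(v_i-r)_+$ and bids by $b_i-r$, and read abstention as the bid $0$. The resulting profile satisfies (E1) and (E2) by the argument of Section 2.

## 5. Computing the equilibrium

Assume the hypotheses of Theorem 2, so that $\rho(z)=1/z$. Let $m$ be the sum of the support sizes. Let $D$ be twice the product of all denominators in the input, so that $\log D=O(L)$.

By Lemma 2, $\ell$ is $0$ or a support point, and we find it by comparing the values of $R$ at these points. These values are integer multiples of $1/D$. Let $\tau^*=\min\{b:H(b)=1\}\in[\ell,1]$ be the top bid, and put
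$$K=2D^{m+2},\qquad\Lambda=(1+2K)^m .$$
Both numbers have polynomially many bits.

### 5.1 An a priori bound

**Lemma 6.** *In equilibrium, $H(\ell)\ge D^{-m-1}$, and $v-b\ge2/K$ for all $(v,b)\in\Gamma_i$ with $v>\ell$. Moreover, $X'\le K$ at regular points.*

*Proof.* We have $G_{-1}(\ell)>0$. This follows from Lemma 2 if $\ell<a$, and from finiteness of the supports if $\ell=a$. Hence $G_1(a)G_{-1}(\ell)\ge1/D$. For the first claim it suffices to show that $F_1(\ell)\ge G_1(a)D^{-m}$.

We may assume $F_1(\ell)<G_1(a)$, so $\ell<a$. Let $b_1=\min\{b:F_1(b)\ge G_1(a)\}$, and take a regular $b\in(\ell,b_1)$. Type $a$ of bidder 1 has an optimal bid above $b$, and $\ell$ is also optimal for her. Lemma 3 gives $(a-b)F_{-1}(b)=R(\ell)>0$.

Choose $j\ne1$ maximizing $w_j(b)$. Let $t$ be the largest support point, of any bidder, not exceeding $w_j(b)$. By Lemma 4(a), $t$ exists and $F_{-1}(b)\le G_{-1}(t)$. So
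$$(a-b)G_{-1}(t)\ge R(\ell).$$
This forces $t>\ell$. Hence $R(t)<R(\ell)$, and therefore
$$(a-t)G_{-1}(t)\le R(\ell)-1/D .$$
Subtracting gives $t-b\ge1/D$. Also $x_1'(b)\le y_j'(b)\le1/(t-b)$.

Integrate this bound over $(\ell,b_1)$. Each possible $t$ contributes at most $\int_{1/D}^1dz/z=\ln D$. So $F_1(\ell)\ge G_1(a)D^{-m}$.

Next, if $(v,b)\in\Gamma_i$ and $v>\ell$, then
$$v-b\ge U_i(v)\ge(v-\ell)H(\ell)\ge D^{-m-2}=2/K.$$

Finally, let $b$ be regular with $x_i'(b)>0$. Some $(v,b)$ lies in $\Gamma_i$, and the first-order condition gives $y_i'(b)=1/(v-b)\in(0,K/2]$. So some $j\ne i$ also has $x_j'(b)>0$, and $X'(b)\le y_i'(b)+y_j'(b)\le K$. ∎

### 5.2 A capped shooting equation

Backward shooting goes back to [MMRS]. We apply it to a capped form of the equation in [SWZ]. For $b\in[\ell,1]$ and $x\in(-\infty,0]^n$, define
$$c_i=\frac1{\max\{V_i(x_i)-b,\ 1/K\}},\qquad\sigma=\min_{|J|\ge2}\frac{\sum_{j\in J}c_j}{|J|-1},\qquad p_i=(\sigma-c_i)_+ ,$$
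where $J$ ranges over sets of bidders. Then $1\le c_i\le K$ and $1\le\sigma\le2K$. For $s>0$,
$$\sum_j(s-c_j)_+-s=\max_J\Big[(|J|-1)s-\sum_{j\in J}c_j\Big],$$
and the terms with $|J|\le1$ are negative. So $\sigma$ is the unique positive solution of $\sum_j(s-c_j)_+=s$. Consequently,
$$\sum_jp_j=\sigma,\qquad\sum_{j\ne i}p_j=\min\{\sigma,c_i\}\ge1.\tag{5}$$

A *trajectory* is a Lipschitz solution of $x'=p(b,x)$, almost everywhere, on an interval $[\ell,b_0]$. The *thresholds* of bidder $i$ are the numbers $\ln G_i(v)<0$ with $v\in\operatorname{supp}G_i$. There are at most $m$ thresholds in all.

A trajectory exists from every initial condition $x(b_0)=\xi$. To construct it, let $\theta_i$ be the largest threshold of $i$ strictly below $\xi_i$, or $-\infty$ if there is none. Then $V_i$ is constant on $(\theta_i,\xi_i]$. Freeze these values and integrate $p$ downward in $b$ until some $x_i$ reaches $\theta_i$, and then repeat. We call each such step a *phase*.

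**Lemma 7.** *The equilibrium vector $(\ln F_i)_i$ is a trajectory on $[\ell,\tau^*]$.*

*Proof.* It is Lipschitz by Lemma 6. Take a regular $b<\tau^*$ outside the exceptions of Lemma 4(c). Some $F_i(b)$ is less than $1$, so $w_i(b)<\infty$ and $0<X'(b)\le K$.

If $x_i'(b)>0$, then $V_i(x_i(b))=w_i(b)$ and $y_i'(b)\le K$. So $c_i=y_i'(b)=X'(b)-x_i'(b)$.

If $x_i'(b)=0$, then $V_i(x_i(b))-b\le w_i(b)-b=1/X'(b)$. Since also $1/K\le 1/X'(b)$, we get $c_i\ge X'(b)$.

In both cases $x_i'=(X'-c_i)_+$. Summing over $i$ shows that $X'=\sigma$. ∎

The right side of the equation is discontinuous, and a trajectory may cross a threshold arbitrarily slowly. The following estimate holds nevertheless.

**Lemma 8.** *Let $x$ and $\hat x$ be trajectories on $[\ell,b_0]$, and put $e=\max_i(\hat x_i-x_i)_+$. Then $e(b)\le\Lambda\,e(b_0)$ for all $b\in[\ell,b_0]$.*

*Proof.* Use hats for quantities evaluated along $\hat x$. At a given $b$, put
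$$M=\{i:V_i(\hat x_i)>V_i(x_i)\},\qquad P=\sum_{i\in M}\hat p_i .$$

We first show that $\sigma\le\hat\sigma+2KP$. This is immediate if $P\ge1$. If $P<1$, then by (5) the set $J=\{j\notin M:\hat p_j>0\}$ has at least two elements. For $j\in J$ we have $c_j\le\hat c_j=\hat\sigma-\hat p_j$. Hence
$$\sum_{j\in J}c_j\le|J|\hat\sigma-(\hat\sigma-P),$$
which gives $\sigma\le\hat\sigma+P$.

If $\hat x_i>x_i$, then $\hat c_i\le c_i$, and so $p_i-\hat p_i\le2KP$. Therefore $-e'\le2KP$ almost everywhere.

For each threshold $\theta$ of each bidder $i$, let $I_\theta=\{b:x_i(b)\le\theta<\hat x_i(b)\}$. This is an interval, since both coordinates are nondecreasing. If $i\in M$ at $b$, then $b$ lies in one of bidder $i$'s intervals. For a nonempty $I_\theta$ with upper endpoint $b_\theta$,
$$\int_{I_\theta}\hat p_i\le\hat x_i(b_\theta)-\theta\le e(b_\theta).$$
It follows that
$$e(b)\le e(b_0)+2K\sum_{\theta:\ b_\theta>b}e(b_\theta).$$
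List the endpoints $b_\theta$ in nonincreasing order. By induction, $e\le(1+2K)^{k-1}e(b_0)$ at the $k$-th one. There are at most $m$ of them, so $e(b)\le(1+2K)^me(b_0)$. ∎

Thus trajectories are unique, preserve the coordinatewise order, and depend $\Lambda$-Lipschitz-continuously on their initial state in the maximum norm.

For $\tau\in[\ell,1]$, let $x^\tau$ be the trajectory with $x^\tau(\tau)=0$, extended by $0$ above $\tau$. Put $y_i^\tau=\sum_{j\ne i}x_j^\tau$ and
$$\Psi(\tau)=\min_{i:\ G_{-i}(\ell)>0}\big[y_i^\tau(\ell)-\ln G_{-i}(\ell)\big].$$

**Lemma 9.** *We have $\Psi(\tau^*)=0$. For $\ell\le\tau<\tau'\le1$,*
$$\Psi(\tau)-\Psi(\tau')\ge\tau'-\tau,\qquad\sup_{b\ge\ell}\|x^\tau(b)-x^{\tau'}(b)\|_\infty\le2K\Lambda(\tau'-\tau).$$

*Proof.* By Lemmas 7 and 8, $x^{\tau^*}=(\ln F_i)_i$. We have $F_{-i}(\ell)\ge G_{-i}(\ell)$ for all $i$. By Lemma 2, equality holds for some $i$, and by Lemma 6 the common value is positive. So $\Psi(\tau^*)=0$.

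Each coordinate of $x^{\tau'}(\tau)$ lies in $[-2K(\tau'-\tau),0]$. Lemma 8 gives the Lipschitz bound, and also $x^\tau\ge x^{\tau'}$.

By (5), $y_i^\tau(\tau)-y_i^{\tau'}(\tau)\ge\tau'-\tau$. The quantity $\min\{\sigma,c_i\}$ is nonincreasing in $x$. So $(y_i^\tau)'\le(y_i^{\tau'})'$ almost everywhere on $[\ell,\tau]$. The difference $y_i^\tau-y_i^{\tau'}$ is therefore at least $\tau'-\tau$ at $\ell$, for every $i$. ∎

### 5.3 Finite precision

We use two standard facts. The real roots of a rational polynomial can be enclosed in intervals of length $2^{-k}$ in time polynomial in its degree, its coefficient length and $k$. Logarithms of positive rationals, and exponentials of nonpositive rationals, can be approximated to within $2^{-k}$ in time polynomial in the input length and $k$.

**Lemma 10.** *For rational $\ell\le b\le\tau\le1$, the vector $x^\tau(b)$ is computable to within $\eta$ in time polynomial in $L$, the lengths of $b$ and $\tau$, and $\log(1/\eta)$.*

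*Proof.* **Integrals with frozen values.** Fix the values $V_i$ and sort them in decreasing order. Then $c_1\le\dots\le c_n$ at every bid $t$, and
$$\sigma=\min_{2\le k\le n}\sigma_k,\qquad\sigma_k=\frac{c_1+\dots+c_k}{k-1}.$$
Cut the range of integration at the points $V_i-1/K$. On each piece, each $c_i$ equals either $K$ or $1/(V_i-t)$.

On such a piece, the formula for $p_i$ changes only at zeros of those functions $\sigma_k-\sigma_{k'}$ and $\sigma_k-c_i$ that do not vanish identically. Their numerators have degree at most $n$ and coefficients of polynomial length. Enclose the zeros in short rational intervals. Omitting these intervals changes the integral by at most $2K$ times their total length.

On each remaining interval, the integral is a rational number plus a rational combination of logarithms of rationals. So frozen integrals between rational endpoints can be evaluated to $k$ bits in polynomial time.

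**Simulating the phases.** Put $\zeta=\eta/(10m\Lambda)$. We maintain a rational position $s$, initially $\tau$, and a state $\xi$, initially $0$. We also store the current values $V_i(\xi_i)$ and the next thresholds $\theta_i<\xi_i$. Each $\xi_i$ is stored symbolically, as $0$ or a threshold, minus a sum of frozen integrals. It can thus be evaluated to any precision.

With the current values frozen, define for $t\in[b,s]$
$$g_i(t)=\xi_i-\int_t^sp_i-\theta_i,\qquad g=\min_ig_i .$$
If all $\theta_i=-\infty$, integrate down to $b$ and stop. Otherwise $g$ is nondecreasing and $2K$-Lipschitz, and $g(s)>0$. Evaluating $g(t)$ to within $\zeta$ certifies either $g(t)>0$ or $g(t)\le2\zeta$.

If we certify $g(b)>0$, integrate down to $b$ and stop. Otherwise bisect $[b,s]$, keeping $g\le2\zeta$ at the lower end and $g>0$ at the upper end. After $O(\log(K/\zeta))$ steps, the upper end $t$ satisfies $0<g(t)\le3\zeta$. Evaluating each $g_i(t)$ to within $\zeta$ identifies an $i$ with $g_i(t)\le5\zeta$.

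Follow the exact trajectory to $t$, and then push coordinate $i$ down to exactly $\theta_i$. Update that bidder's value and next threshold. Those of the other bidders are unchanged, since $g(t)>0$. Continue from $s=t$.

Each push uses up a threshold, so there are at most $m$ pushes. Each new position is a dyadic convex combination of $b$ and the previous position, so all positions have polynomial length. By Lemma 8, each push changes the eventual state at $b$ by at most $5\zeta\Lambda$. The total error is at most $\eta/2$. Finally, evaluate the resulting state to within $\eta/2$. ∎

**Proof of Theorem 2.** Put $\eta=\varepsilon/(8K\Lambda)$. Bisect $[\ell,1]$, using Lemma 10 to evaluate $\Psi$ to within $\eta$ at each midpoint $\tau$.

If the computed value has absolute value at most $\eta$, stop. Lemma 9 then gives $|\tau-\tau^*|\le2\eta$. Otherwise the computed sign is correct, and it tells us which half contains $\tau^*$. So after $O(\log(1/\eta))$ steps we have a rational $\tau$ with $|\tau-\tau^*|\le2\eta$.

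By Lemma 9, $|x_i^\tau(b)-\ln F_i(b)|\le\varepsilon/2$ for all $i$ and all $b\ge\ell$. The exponential is $1$-Lipschitz on $(-\infty,0]$, so one more use of Lemma 10 gives $F_i(b)$ to within $\varepsilon$.

Lemma 4(b) gives
$$\Pr(b_i\le b\mid v_i=v)=\frac{\min\{G_i(v),F_i(b)\}-\min\{G_i(v-),F_i(b)\}}{G_i(v)-G_i(v-)} .$$
The denominator is at least $1/D$, so accuracy $\varepsilon/D$ in $F_i(b)$ suffices. All the precisions used have a number of bits polynomial in $L$ and $\log(1/\varepsilon)$. ∎

### 5.4 Arbitrary distributions and uniform tie-breaking

An exact equilibrium need not exist under uniform tie-breaking [MR00]. An *$\varepsilon$-equilibrium* is a profile in which almost every type gains at most $\varepsilon$ by deviating. As in [SWZ], we remove the dependence on the tie rule by slightly raising some bids.

**Corollary 3.** *Let $u(z)=z$, let the $G_i$ be arbitrary distributions on $[0,1]$, and put $N=\lceil2/\varepsilon\rceil$. Suppose the probabilities $\Pr(\lfloor Nv_i\rfloor=j)$ are given as rationals of at most $B$ bits. Then there is an $\varepsilon$-equilibrium under uniform tie-breaking, without overbidding, whose conditional bid distribution functions can be evaluated to $k$ bits in time polynomial in $n$, $B$, $1/\varepsilon$, $k$ and the length of the query.*

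*Proof.* Round each value $v$ down to $\hat v=\lfloor Nv\rfloor/N$. Take an equilibrium of the rounded instance, with its $\ell$, $K$ and $U_i$. Let types with $\hat v\le\ell$ bid $\hat v$. Let all other types add $\eta=\min\{\varepsilon/2,1/K\}$ to their equilibrium bids. By Lemma 6 nobody overbids, and Theorem 2 evaluates these strategies.

No bid has decreased. So a deviation by type $v$ earns at most $U_i(v)\le U_i(\hat v)+\varepsilon/2$.

If $\hat v\le\ell$, then $U_i(\hat v)=0$ by (B2), and the type's payoff is nonnegative.

If $\hat v>\ell$, the type almost surely wins outright whenever her original bid $b\ge\ell$ was weakly highest. Indeed, rivals with rounded value at most $\ell$ still bid at most $\ell$. By (E2) and (B2), all other rivals originally bid strictly less than $b$. Her payoff is therefore at least $U_i(\hat v)-\eta$.

In both cases the gain from deviating is at most $\varepsilon$. ∎
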